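# The Connes–Moscovici cyclic relation can be checked on the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connes and Moscovici associate a module over the cyclic category to every Hopf algebra with a character whose twisted antipode is an involution. The difficult relation is $\tau_n^{n+1}=\mathrm{id}$. We deduce it from an easy face relation by showing that $\tau_n^{n+1}$ commutes with right multiplication in the algebra $H^{\otimes n}$ and fixes the unit. The proof uses no auxiliary cyclic module and no formula for the iterates of $\tau_n$.

## 1. The theorem

Let $H$ be a Hopf algebra over a field $k$, and let $\delta:H\to k$ be a character. (The original statement has $k=\mathbb C$.) We write $\Delta h=h_{(1)}\otimes h_{(2)}$. Besides the axioms, we use only the textbook identities [11, Prop. 4.0.1]
$$S(1)=1,\qquad S(ab)=S(b)S(a),\qquad \Delta S(h)=S(h_{(2)})\otimes S(h_{(1)}).$$
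The twisted antipode is $\widetilde S(h)=\delta(h_{(1)})S(h_{(2)})$. It satisfies $\widetilde S(1)=1$ and
$$\widetilde S(ab)=\delta(a_{(1)})\delta(b_{(1)})\,S(b_{(2)})S(a_{(2)})=\widetilde S(b)\widetilde S(a).$$

Put $C^n=H^{\otimes n}$, with $C^0=k$. For $n\ge1$, the diagonal action of $H$ on $C^n$ is $h\cdot z=\Delta^{n-1}(h)\,z$. The operators of Connes and Moscovici are the following.

* The faces $\delta_i:C^{n-1}\to C^n$, for $0\le i\le n$. Here $\delta_0x=1\otimes x$ and $\delta_nx=x\otimes1$, and for $0<i<n$ the map $\delta_i$ applies $\Delta$ in slot $i$.
* The degeneracies $\sigma_i:C^{n+1}\to C^n$, for $0\le i\le n$. The map $\sigma_i$ applies $\varepsilon$ in slot $i+1$.
* The cyclic operators $\tau=\tau_n:C^n\to C^n$, given by $\tau_0=\mathrm{id}$ and
$$\tau_n(h\otimes x)=\widetilde S(h)\cdot(x\otimes1)\qquad(h\in H,\ x\in C^{n-1}).$$

In particular $\tau_1=\widetilde S$.

The faces and degeneracies form the usual cobar cosimplicial module. To check this, replace $x$ by $1\otimes x\otimes1$ and number the slots from $0$. Then every $\delta_i$ applies $\Delta$ in slot $i$, and every $\sigma_i$ applies $\varepsilon$ in slot $i+1$. The cosimplicial identities become coassociativity, the counit axiom, and the commutation of operations in different slots.

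**Theorem** (Connes–Moscovici [2, Theorem 3]; Crainic [5, Prop. 4.4]). *If $\widetilde S^2=\mathrm{id}$, these operators make $(C^n)_{n\ge0}$ a module over the cyclic category $\Lambda$. That is, in addition to the cosimplicial identities,*
$$\tau_n\delta_i=\delta_{i-1}\tau_{n-1}\quad(1\le i\le n),\qquad \tau_n\delta_0=\delta_n,\tag{1}$$
$$\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1}\quad(1\le i\le n),\tag{2}$$
$$\tau_n^{n+1}=\mathrm{id},\tag{3}$$
$$\tau_n\sigma_0=\sigma_n\tau_{n+1}^2.\tag{4}$$

## 2. Earlier proofs, and what is new

The operators were introduced in [1], where the relations were obtained by assuming a sufficiently nondegenerate action of $H$ on an algebra with an invariant trace. The unconditional proofs of (3) follow two main routes.

**Computing the iterates.** Connes and Moscovici [2] compute $\tau_n^2$ by a telescoping cancellation among $2n-1$ Sweedler components, and then obtain every $\tau_n^j$ by induction. Khalkhali and Rangipour [8, Theorem 3.1] shorten this calculation and extend it to para-Hopf algebroids. They use the commuting diagonal and right actions on $C^n$, together with the identity
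$$\Delta(\widetilde S(h_{(1)}))\,(h_{(2)}\otimes1)=1\otimes\widetilde S(h).\tag{5}$$

**Descending from a larger module.** Crainic [5] constructs a paracocyclic module on the spaces $H^{\otimes(n+1)}$. He shows, again by telescoping, that the surjection $h\otimes x\mapsto\widetilde S(h)\cdot x$ respects the operators. Kowalzig and Posthuma [9, §2] follow this route for Hopf algebroids, with a version of (5) in place of the telescoping. Hajac, Khalkhali, Rangipour and Sommerhäuser [6] give a short descent argument with coefficients in any stable anti-Yetter–Drinfeld module. To recover the Theorem from it, one checks that $\delta$ defines such a module and identifies the quotient and its operators. A categorical form of this route is given in [7].

The simplest earlier proofs that I know are those of [6], [8] and [9].

**The new argument.** We add right multiplications to the faces and degeneracies, as a third family of operators whose indices are lowered by $\tau$. This shows that the tensors on which (3) holds form a right ideal of $H^{\otimes n}$. That ideal contains the unit.

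| Proof | Auxiliary module and comparison map | Formula for the iterates | Hopf calculation devoted to (3) |
|---|---|---|---|
| [2] | no | yes | telescoping |
| [8] | no | yes | computation of $\tau_n^2$ from (5) |
| [5] | yes | no | telescoping |
| [6], [9] | yes | no | descent of the rotation |
| this paper | no | no | none |

The best earlier proofs are already short, and the table gives the precise sense in which this one is simpler. The only antipode cancellation below is the verification of $\tau\delta_1=\delta_0\tau$, which is itself one of the required relations. To my knowledge, the deduction of (3) in Steps 2 and 3 is new.

The individual identities have antecedents. The face calculation in Step 1 amounts to (5). The equality of the two ends of (8) occurs in [5] and [8]; here it is read off from the face relation. Identities (7) and (9) are special cases of Menichi's cyclic operad identities [10, §5]. He proves those by calculation with iterated coproducts and takes (3) from Connes and Moscovici. The redundancy of (4) is standard; see [4, §1].

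## 3. Proof of the Theorem

Let $n\ge1$, and let $\mathbf 1=1\otimes\dots\otimes1\in C^n$. For $a\in H$, define operators on $C^n$ by
$$R_0(a)z=\widetilde S(a)\cdot z,\qquad R_i(a)=\text{right multiplication by $a$ in slot $i$}\quad(1\le i\le n).$$
They have two evident properties.

**(A)** $R_i(a)$ and $R_j(b)$ commute when $i\ne j$. Indeed, different slots commute, and left multiplications commute with right multiplications.

**(B)** A subspace that contains $\mathbf 1$ and is stable under all $R_i(b)$ with $1\le i\le n$ equals $C^n$. Indeed, it is a right ideal containing the unit.

### Step 1. The operator $\tau$ lowers indices.

Let $O_i$ be one of the following operators with target $C^n$: a face $\delta_i$ with $i\ge2$, a degeneracy $\sigma_i$ with $i\ge1$, or $R_i(a)$ with $i\ge2$. Then $O_i$ leaves the first slot alone. The preceding operator $O_{i-1}$ of the same family applies $\Delta$, $\varepsilon$ or a right multiplication in one slot, so it commutes with the diagonal action. Hence
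$$\tau O_i(h\otimes x)=\widetilde S(h)\cdot O_{i-1}(x\otimes1)=O_{i-1}\tau(h\otimes x).\tag{6}$$
For the last face, the first equality uses $\Delta1=1\otimes1$.

For $R_1(a)$ and $\delta_1$, put $y=x\otimes1$. Then
$$\tau R_1(a)(h\otimes x)=\widetilde S(a)\widetilde S(h)\cdot y=R_0(a)\tau(h\otimes x),$$
and, for $n\ge2$,
$$\begin{aligned}\tau\delta_1(h\otimes x)&=\widetilde S(h_{(1)})\cdot(h_{(2)}\otimes y)=\delta(h_{(1)})\,S(h_{(3)})h_{(4)}\otimes S(h_{(2)})\cdot y\\&=1\otimes\widetilde S(h)\cdot y=\delta_0\tau(h\otimes x).\end{aligned}$$
Finally, $\widetilde S(1)=1$ gives $\tau_1\delta_1=\delta_0\tau_0$, $\ \tau\delta_0=\delta_n$ and $\tau\mathbf 1=\mathbf 1$. We have proved (1), (2) and
$$\tau R_i(a)=R_{i-1}(a)\tau\qquad(1\le i\le n).\tag{7}$$

### Step 2. The index $0$ is lowered to $n$.

Fix $a\in H$ and put $D=\tau R_0(a)-R_n(a)\tau$. For $1\le i\le n$, property (A) says that $R_0(a)$ commutes with $R_i(b)$ and that $R_n(a)$ commutes with $R_{i-1}(b)$. So (7) gives
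$$DR_i(b)=R_{i-1}(b)D,$$
and $\ker D$ is a right ideal.

This ideal contains $\mathbf 1$. Indeed, $\Delta^{n-1}:C^1\to C^n$ is a composite of $n-1$ faces $\delta_1$, so the relation $\tau\delta_1=\delta_0\tau$ and the hypothesis $\widetilde S^2=\mathrm{id}$ give
$$\tau R_0(a)\mathbf 1=\tau\,\delta_1^{\,n-1}\widetilde S(a)=\delta_0^{\,n-1}\tau_1\widetilde S(a)=1\otimes\dots\otimes1\otimes a.\tag{8}$$
The right side is $R_n(a)\tau\mathbf 1$. By (B), $D=0$, that is,
$$\tau R_0(a)=R_n(a)\tau.\tag{9}$$

### Step 3. Conclusion.

By (7) and (9), moving $\tau$ past $R_i(a)$ lowers $i$ by one modulo $n+1$. Hence $\tau^{n+1}$ commutes with every $R_i(a)$. Its fixed space is therefore a right ideal, and it contains $\mathbf 1$. By (B), $\tau_n^{n+1}=\mathrm{id}$. This proves (3), which holds by definition for $n=0$.

For every $n\ge0$, iterating (2) gives $\sigma_0\tau_{n+1}^n=\tau_n^n\sigma_n$. Therefore
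$$\tau_n\sigma_0=\tau_n\sigma_0\tau_{n+1}^{n+2}=\tau_n^{n+1}\sigma_n\tau_{n+1}^2=\sigma_n\tau_{n+1}^2,$$
which is (4). ∎

## 4. Modular pairs and the converse

This section is not needed for the Theorem. It shows that the same argument also gives the extension to modular pairs [3] and Crainic's formula for $\tau_n^{n+1}$ without the involution hypothesis [5].

Let $\delta$ be any character and $g\in H$ any group-like element. Redefine the last face and the cyclic operator by
$$\delta_nx=x\otimes g,\qquad \tau_n(h\otimes x)=\widetilde S(h)\cdot(x\otimes g),$$
and put $\theta(a)=g^{-1}\widetilde S^2(a)g$.

**Proposition.** *For $n\ge1$ we have $\tau_n^{n+1}=\delta(g)\,\theta^{\otimes n}$. The operators define a $\Lambda$-module if and only if $\delta(g)=1$ and $\theta=\mathrm{id}$.*

*Proof.* The cosimplicial identities hold as before, using $1\otimes x\otimes g$. Step 1 holds with $x\otimes g$ in place of $x\otimes1$, with two exceptions. First, now $\tau\mathbf 1=1\otimes\dots\otimes1\otimes g$. Second, since $\widetilde S(g)=\delta(g)g^{-1}$, the relation $\tau_1\delta_1=\delta_0\tau_0$ holds exactly when $\delta(g)=1$. That relation is not used in Step 2.

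In Step 2, take $D=\tau R_0(a)-R_n(\theta a)\tau$. Since $\tau_1\widetilde S(a)=\widetilde S^2(a)g=g\,\theta(a)$, we again have $D\mathbf 1=0$, and hence $D=0$. It follows that
$$\tau^{n+1}R_i(a)=R_i(\theta a)\,\tau^{n+1}.$$
Also $\tau^n\mathbf 1=g^{\otimes n}$, so $\tau^{n+1}\mathbf 1=\widetilde S(g)\cdot g^{\otimes n}=\delta(g)\mathbf 1$. Applying $\tau^{n+1}$ to $a_1\otimes\dots\otimes a_n=R_1(a_1)\cdots R_n(a_n)\mathbf 1$ gives the formula.

If $\delta(g)=1$ and $\theta=\mathrm{id}$, then (1)–(3) hold, and (4) follows as in Step 3. Conversely, $\tau_1^2=\mathrm{id}$ means $\delta(g)\theta=\mathrm{id}$. Evaluating at $1$ gives $\delta(g)=1$, and then $\theta=\mathrm{id}$. ∎
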